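\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\can}{\omega_{\mathrm{can}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FH}{\mathrm{FH}}
\newcommand{\RFH}{\mathrm{RFH}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title[Continuation in Rabinowitz Floer homology]
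{Continuation in Rabinowitz Floer homology: optimal bounds and Ma\~n\'e's critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae and Frauenfelder constructed a continuation isomorphism between twisted and untwisted Rabinowitz Floer homology above Ma\~n\'e's critical value. We construct continuation isomorphisms for arbitrary compact level sets in symplectically aspherical manifolds. The only dynamical assumption is an Osgood bound on the speed at which the actions of nearby closed orbits change, and this bound is optimal. For twisted cotangent bundles we obtain the sharp estimate for the change of spectral numbers. On contractible loops we extend the isomorphism to the critical level whenever the Peierls barrier of the universal cover is infinite. Examples show that this case occurs, and that in general the isomorphism fails at the critical level.
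\end{abstract}
\maketitle

\section{Introduction}

Rabinowitz Floer homology \cite{CF09} is a Floer homology for closed orbits of prescribed energy and free period. For unit cotangent bundles it is known explicitly. Let $N$ be a closed connected Riemannian manifold, $\nu$ a free homotopy class, and $\LL^\nu_N$ the corresponding component of the free loop space. Write $\can=dp\wedge dq$. Coefficients are in $\Z_2$.

\begin{Thm}[Abbondandolo--Schwarz \cite{AS09}, Cieliebak--Frauenfelder--Oancea \cite{CFO10}]\label{thm:untwisted}
If $\nu\neq0$ or $\chi(N)=0$, then
\[
\RFH^\nu_*(ST^*N,\can)\cong \mathrm H_*(\LL^\nu_N)\oplus \mathrm H^{1-*}(\LL^\nu_N).
\]
In the remaining case the same holds outside degrees $0$ and $1$.
\end{Thm}

A closed two-form $\sigma$ on $N$ gives the twisted symplectic form $\om_\sigma=\can+\mathrm{pr}^*\sigma$, where $\mathrm{pr}:T^*N\to N$ is the projection. Let $H$ be a Tonelli Hamiltonian, that is, a smooth function on $T^*N$ which is superlinear and has positive definite Hessian on each fibre. Let $L$ be its Lagrangian and $\Sigma_k=H^{-1}(k)$. The basic example is $H_U=\frac12|p|^2+U(q)$. Tildes denote lifts to the universal cover.

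\begin{Def}
If $\widetilde\sigma$ is exact, \emph{Ma\~n\'e's critical value} is
\[
c=\inf_{d\theta=\widetilde\sigma}\ \sup_{q\in\widetilde N}\widetilde H(q,-\theta_q).
\]
\end{Def}

Merry \cite{Mer11} proved that the computation of Theorem \ref{thm:untwisted} remains valid for $(\Sigma_k,\om_\sigma)$ when $k>c$. Bae and Frauenfelder obtained this by deforming the symplectic form.

\begin{Thm}[Bae--Frauenfelder \cite{BF11}]\label{thm:BF}
Let $H=H_U$ and $k>c$. Assume that the Rabinowitz action functionals of $\can$ and $\om_\sigma$ are Morse--Bott. Then there is a continuation isomorphism $\RFH_*(\Sigma_k,\can)\to\RFH_*(\Sigma_k,\om_\sigma)$.
\end{Thm}

Their proof needs a linear isoperimetric inequality for all loops, and it needs $\Sigma_k$ to be virtually contact. The second property fails at $k=c$ when $\sigma$ is exact and $\dim N\ge3$ \cite[Theorem A]{PS14}. In this article we construct continuation maps from information about closed orbits alone. We work with an extension of Rabinowitz Floer homology to all compact sets. It is defined in Section \ref{sec:RFH}, where we also show that it agrees with the groups in the two theorems above.

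Call a closed two-form \emph{admissible} for $\nu$ if it vanishes on spheres and on all tori swept out by loops of class $\nu$. Its \emph{flux} through a cylinder from a reference loop is then a function on the loops of class $\nu$. For $\nu=0$ we use filling discs. For $\nu\neq0$ we are free to add a constant, which only shifts the action filtration. With $\Phi$ the flux of $\sigma$, put
\[
\Sb(q,\tau)=\tau\int_0^1\big(L(q,\dot q/\tau)+k\big)\,dt+\Phi(q),\qquad q\in\LL^\nu_N,\quad\tau\neq0 .
\]

\begin{Def}
The level $k$ is \emph{coercive} in the class $\nu$ if $\sign(\tau)\,\Sb(q,\tau)\to+\infty$ as $|\tau|\to\infty$, uniformly in $q\in\LL^\nu_N$.
\end{Def}

\begin{Thm}\label{thm:coercive}
Let $H$ be Tonelli, let $\sigma$ be admissible for $\nu$, and let $k$ be coercive in the class $\nu$. Then there is a continuation isomorphism
\[
\RFH^\nu_*(ST^*N,\can)\to\RFH^\nu_*(\Sigma_k,\om_\sigma).
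\]
The hypotheses hold
\begin{enumerate}
\item for every $\nu$, if $k>c$;
\item for $\nu=0$ and $k=c$, if the Peierls barrier of the universal cover is infinite.
\end{enumerate}
\end{Thm}

No nondegeneracy is assumed. The Peierls barrier is infinite if, for $k=c$, the infimum of $\Sb(\cdot,\tau)$ over contractible loops through a fixed point tends to infinity as $\tau\to+\infty$. Paternain and Sorrentino asked whether this can happen on a closed manifold \cite[Question II]{PS14}. Example \ref{ex:nil} shows that it can, with $H=H_U$. On the other hand, Example \ref{ex:horo} shows that $k>c$ cannot simply be replaced by $k\geq c$. Below $c$ the isomorphism fails in the examples of \cite{CFP10}. We do not know whether coercivity is also necessary.

One aim stated in \cite{BF11} is to compare the spectral numbers $\rho(\xi)$ of classes $\xi$ for different magnetic fields; see \cite{AF10} and Section \ref{sec:compact} for this notion. The estimates of \cite{BF11} lose a factor two in each of many small steps. We find the optimal constant.

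\begin{Thm}\label{thm:spectral}
Let $H=H_U$ and $k>c$. Put
\[
\kappa=\inf_{d\theta=\widetilde\sigma}\ \sup_{\widetilde N}\frac{|\theta|}{\sqrt{2(k-U)}}<1,
\]
so that $\kappa=\sqrt{c/k}$ if $U=0$. For every $\nu$, with the flux normalized as in Lemma \ref{lem:flux}, there is a continuation isomorphism $\Psi:\RFH^\nu_*(\Sigma_k,\can)\to\RFH^\nu_*(\Sigma_k,\om_\sigma)$ such that
\[
|\rho(\Psi\xi)-\rho(\xi)|\le\kappa\,|\rho(\xi)|
\]
whenever $\rho(\xi)$ is finite. For each $\kappa\in(0,1)$ there is a system in which $\rho(\Psi\xi)/\rho(\xi)$ takes both values $1-\kappa$ and $1+\kappa$.
\end{Thm}

The method is not restricted to cotangent bundles. A \emph{deformation} on a manifold $V$ consists of two smooth families, indexed by $r\in[0,1]$. The first is a family of admissible symplectic forms $\om_r$, bounded in the sense of Section \ref{sec:setting}. The second is a family of functions $H_r$ with $|H_r|>\delta>0$ outside a compact set. Let $K_r=H_r^{-1}(0)$ and let $\Om_r$ be the flux of $\om_r$. A \emph{closed orbit} at time $r$ is a pair $(v,\tau)\in\LL_V^\nu\times\R$ with $\p_tv=\tau X_{H_r}(v)$ and $|H_r(v)|\le\delta$. Its \emph{action} is $\Om_r(v)$ and its \emph{speed} is
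\[
\sfr=\dot\Om_r(v)-\tau\int_0^1\dot H_r(v)\,dt ,
\]
where dots denote $r$-derivatives. If the orbit persists at fixed energy, its speed is the $r$-derivative of its action.

\begin{Thm}\label{thm:osgood}
Let $f:[0,\infty)\to(0,\infty)$ be nondecreasing.
\begin{enumerate}
\item If $\int_1^\infty da/f(a)=\infty$, then every deformation whose closed orbits satisfy $|\sfr|\le f(|\Om_r(v)|)$ induces an isomorphism $\RFH^\nu(K_0,\om_0)\cong\RFH^\nu(K_1,\om_1)$.
\item If the integral converges and $f(a)/a$ is nondecreasing for $a\geq1$, then there is a deformation with this bound for which one of the two groups vanishes and the other does not.
\end{enumerate}
\end{Thm}

Part (1) requires no regularity, contact, stability or convexity of the sets $K_r$, and no growth condition on primitives of $\dot\om_r$.

For a fixed symplectic form, invariance under virtually contact and tame stable homotopies is proved in \cite{CFP10}. Changes of the form are studied by Zhang \cite{Zha19} on closed manifolds, and by Benedetti--Ritter \cite{BR20} and Groman--Merry \cite{GM23} for symplectic cohomology without action filtration. The result closest to Theorem \ref{thm:osgood} is due to Sun \cite{Sun26}. He shows that symplectic cohomology with support in a compact set is unchanged by suitable aspherical perturbations. There the manifold is closed or the perturbation has compact support.

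Several ideas below are borrowed. The subdivision into adiabatic steps comes from \cite{BF11}. The energy estimate in Lemma \ref{lem:energy} is a variant of an argument of L\^e--Ono \cite{LO95}, also used in \cite{Zha19,BR20,GM23}. Proposition \ref{prop:cont} is a Floer-theoretic analogue of the microlocal Morse lemma \cite{KS90}. Deforming the dependence on the Lagrange multiplier, as in Proposition \ref{prop:compare}, goes back to \cite{CFO10}. Examples \ref{ex:torus}, \ref{ex:nil} and \ref{ex:horo} start from systems studied in \cite{CFP10}.

\section{Continuation maps in Floer homology}

From now on $\nu$ is fixed and mostly omitted from the notation.

\subsection{Action functionals}\label{sec:setting}
Let $V$ be connected, with a complete metric of bounded curvature and positive injectivity radius. A family $\om_r$ is \emph{bounded} if $\om_r$ and $\dot\om_r$ are uniformly bounded and, outside a compact set, there is a bounded almost complex structure $J_\infty$ which is uniformly tamed by all $\om_r$. This is automatic if $V$ is closed. It also holds for every smooth family of twisted forms on $T^*N$: take a conical metric and a conical $\can$-compatible $J_\infty$, for which $|\mathrm{pr}^*\sigma|$ tends to zero at infinity \cite[Section 2.2]{GM23}.

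We consider functionals on $\LL^\nu_V\times\R$ of the form
\[
\A(v,\eta)=\Om_r(v)-\int_0^1G(t,v(t),\eta)\,dt .
\]
We require that $G$ is locally a function of $\eta$ alone outside a compact set $V_0\subset V$, and that $\eta\,\p_\eta G<0$ for $|\eta|\ge R$. In families, $V_0$ and $R$ are fixed. Choose $J$ tamed by $\om_r$, compatible with it on $V_0$, and equal to $J_\infty$ near infinity. With the convention $dG=-\iota_{X_G}\om_r$, a \emph{flow line} is a solution $w=(v,\eta)$ of
\begin{equation}\label{eq:flow}
\p_sv=J(\p_tv-X_G),\qquad \p_s\eta=\int_0^1\p_\eta G\,dt
\end{equation}
with $\eta$ bounded and with finite energy
\[
E(w)=\int_\R\|\p_sw\|^2ds,\qquad \|\p_sw\|^2=\int_0^1\om_r(\p_sv,J\p_sv)\,dt+|\p_s\eta|^2 .
\]
The sign condition on $G$ forces $|\eta|\le R$. A Hamiltonian $G(t,x)$ is included as $G-\eta^2/2$. Then $\eta\equiv0$, and we recover Hamiltonian Floer theory. The variable $\eta$ matters only in Section \ref{sec:compare}.

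If $\nu=0$, there are constant critical points outside $V_0$. Action windows $(a,b)$ are always taken above their values. The critical values of $\A$ form a closed set of measure zero. For regular values $a<b$, the group $\FH^{(a,b)}(\A)$ is the Floer homology of a small nondegenerate perturbation of $\A$ in this window. For arbitrary $a<b$ it is the direct limit over regular windows $(a',b')$ with $a'\uparrow a$ and $b'\uparrow b$.

We use the standard transversality, compactness and gluing theorems; see \cite{Sal99,CGK04}, and \cite{BO10} for the extra variable. Once the energy is bounded, the monotonicity lemma \cite{Sik94} confines flow lines to a compact set, and asphericity excludes bubbling. The confinement does not depend on what $J$ does outside that set. Hence the groups do not depend on $J_\infty$; compare \cite{Gro23}. On $T^*N$ the vertical distribution is Lagrangian for all twisted forms and provides a grading, which all maps below preserve.

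\subsection{A uniform energy bound}
Let $\A_z$ be a smooth family of functionals, with $z$ in a compact cube; $r$, $G$ and $J$ may all depend on $z$. Let $z(s)$ be a path which is constant for large $|s|$. Inserting it into \eqref{eq:flow} gives the flow lines \emph{along} $z(s)$. They satisfy
\begin{equation}\label{eq:balance}
\frac{d}{ds}\A_{z(s)}(w(s))=-\|\p_sw\|^2+d_z\A\cdot\dot z .
\end{equation}

\begin{Lemma}\label{lem:energy}
There are $\Delta>0$ and $C$ such that every flow line along a path of length at most $\Delta$ satisfies $E(w)\le C$ and $|d_z\A(w(s))|\le C$ for all $s$.
\end{Lemma}

\begin{proof}
Put $Q(v)=\max_r\big(|\Om_r(v)|+|\dot\Om_r(v)|\big)$. Since $|\eta|\le R$, we have
\[
|\A_z|+|d_z\A|\le C_1(Q+1),\qquad \|\p_tv\|_{L^2}\le C_1(\|\p_sw\|+1).
\]

\smallskip\noindent{\bf Step 1.} \emph{There are $\eps_0>0$ and $C_2$ such that $\|\p_sw\|\le\eps_0$ implies $Q(v(s))\le C_2$.}

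The loops in question are bounded in $W^{1,2}$. Those which meet $V_0$ form a $C^0$-precompact set. Each of them is joined to one of finitely many fixed loops by a geodesic cylinder of bounded area. Those which miss $V_0$ have length $O(\eps_0)$. For small $\eps_0$ they are contractible and bound discs of bounded area.

\smallskip\noindent{\bf Step 2.} \emph{We have $Q(v(s))\le C_2+C_3E(w)$ for all $s$.}

As the energy is finite, there is a first time $s'\ge s$ with $\|\p_sw\|\le\eps_0$. The function $Q(v(\cdot))$ is locally Lipschitz, and on $(s,s')$ its derivative is bounded by
\[
\mathrm{const}\cdot\|\p_sv\|_{L^2}\|\p_tv\|_{L^2}\le\mathrm{const}\cdot\|\p_sw\|\,(\|\p_sw\|+1)\le C_3\|\p_sw\|^2 .
\]
Integrate and apply Step 1 at $s'$.

\smallskip\noindent{\bf Step 3.} \emph{Conclusion.}

By Step 1 the limits of the action at $\pm\infty$ are bounded by $C_1(C_2+1)$. So \eqref{eq:balance} and Step 2 give
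\[
E(w)\le2C_1(C_2+1)+\Delta\,C_1\big(C_2+C_3E(w)+1\big).
\]
For $\Delta C_1C_3\le\frac12$ this bounds $E(w)$. Step 2 then bounds $d_z\A$.
\end{proof}

\subsection{Barriers}

\begin{Def}
Let $\A_\lambda$, $\lambda\in[0,1]$, be a smooth path of functionals. A $C^1$-function $a(\lambda)$, lying above the critical values attained outside $V_0$, is a \emph{barrier} if there is $\Lambda\ge0$ with
\begin{equation}\label{eq:barrier}
\p_\lambda\A_\lambda(w)\le a'(\lambda)+\Lambda\,|\A_\lambda(w)-a(\lambda)|
\end{equation}
for all $\lambda$ and all critical points $w$ of $\A_\lambda$.
\end{Def}

The left side is bounded, by Lemma \ref{lem:energy} applied to constant flow lines. So it suffices to check \eqref{eq:barrier} for critical values close to $a(\lambda)$. The condition survives monotone reparametrization, so paths with barriers can be concatenated smoothly.

\begin{Lemma}\label{lem:adiabatic}
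Let $\A_{\lambda,\mu}$ be a smooth family over $[0,1]^2$, and let $a$ be a barrier for $\A_{\lambda,\mu_0}$. For every $\eps>0$ there is $\eps'>0$ with the following property. Let $z(s)=(\lambda(s),\mu(s))$ have length at most $\Delta$, and suppose that
\[
0\le\dot\lambda\le\eps',\qquad|\mu-\mu_0|\le\eps',\qquad\int|\dot\mu|\,ds\le\eps'.
\]
Then for every flow line along $z(s)$, the function $D(s)=\max\{\A_{z(s)}(w(s))-a(\lambda(s)),0\}$ satisfies
\[
D(+\infty)\le e^\Lambda\big(D(-\infty)+\eps\big).
\]
\end{Lemma}

\begin{proof}
There is $\eps_1>0$ such that \eqref{eq:barrier} holds up to an error $\eps/2$ at all points where $|\mu-\mu_0|\le\eps_1$ and $\|\p_sw\|\le\eps_1$. Otherwise we find a sequence of counterexamples on which the right side of \eqref{eq:flow} tends to zero and $\mu\to\mu_0$. If the loops meet $V_0$, a subsequence converges in $W^{1,2}$ to a critical point. If they miss $V_0$, their lengths tend to zero, and along a subsequence $\A$ and $\p_\lambda\A$ converge to their values at a constant critical point. Both cases contradict \eqref{eq:barrier}.

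By Lemma \ref{lem:energy}, the set $X=\{s:\|\p_sw\|>\eps_1\}$ has measure at most $C/\eps_1^2$, and $d_z\A$ is bounded along $w$. For $\eps'\le\eps_1$, equation \eqref{eq:balance} gives almost everywhere
\[
\dot D\le\dot\lambda\,(\Lambda D+\eps/2)+C|\dot\mu|+(C+\|a'\|_\infty)\,\eps'\,\mathbf 1_X .
\]
For small $\eps'$ the last two terms have total integral at most $\eps/2$. Gronwall's inequality finishes the proof.
\end{proof}

Both lemmas hold, with the same proofs, after the small perturbations needed for transversality. Indeed, a perturbation $F_s$ of $G$ changes the right side of \eqref{eq:flow} by $O(\|F_s\|_{C^1})$. It changes the action balance by $O(\|F\|_\infty+\int\|\p_sF_s\|_\infty ds)$. Both errors can be made as small as we like.

\begin{Prop}\label{prop:cont}
A path $\A_\lambda$ with barriers $a(\lambda)<b(\lambda)$ induces a homomorphism
\[
\Psi:\FH^{(a(0),b(0))}(\A_0)\to\FH^{(a(1),b(1))}(\A_1)
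\]
with the following properties.
\begin{enumerate}
\item It depends on the barriers only through their end points. It is unchanged by a smooth homotopy of paths with fixed ends, provided that each path has barriers with these end points.
\item Concatenation of paths corresponds to composition.
\item If $r$ is constant and $G$, $a$, $b$ are nondecreasing in $\lambda$, it is the usual monotone homomorphism.
\end{enumerate}
\end{Prop}

\begin{proof}
{\bf Step 1.} \emph{Construction.}

A given class $\xi$ comes from a regular window $(a_0,b_0)$ slightly below $(a(0),b(0))$. By the triangle inequality,
\[
\widetilde a(\lambda)=a(\lambda)-(a(0)-a_0)e^{-\Lambda\lambda}
\]
is again a barrier with constant $\Lambda$. It starts at $a_0$ and ends strictly below $a(1)$. Define $\widetilde b$ in the same way.

Divide $[0,1]$ by points $0=\lambda_0<\dots<\lambda_n=1$ into steps of length at most $\Delta/2$. Given $\eps>0$, put
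\[
d_0=0,\qquad d_{i+1}=e^\Lambda(d_i+\eps),\qquad a_i=\widetilde a(\lambda_i)+d_i,\qquad b_i=\widetilde b(\lambda_i)+d_i .
\]
Choose $\eps$ so small that $a_n<a(1)$ and $b_n<b(1)$. Perturb each $\A_{\lambda_i}$ slightly to make it nondegenerate in the window $(a_i,b_i)$, and traverse each step slowly.

By Lemma \ref{lem:adiabatic}, a flow line of the $i$-th step which starts below $a_i$ ends below $a_{i+1}$, and likewise for $b_i$. By Lemma \ref{lem:energy} its energy is bounded. Counting isolated flow lines therefore gives a chain map from the window $(a_i,b_i)$ to the window $(a_{i+1},b_{i+1})$. We define $\Psi\xi$ by composing these maps and passing to a regular window between $(a_n,b_n)$ and $(a(1),b(1))$.

\smallskip\noindent{\bf Step 2.} \emph{Independence of choices.}

Consider a chain of flow lines, one for each step, from a generator of the first window to a generator of the last. It passes through all the windows, because it can neither rise above them nor return from below them. So the matrix coefficients of the composition count all such chains of isolated flow lines. The barriers thus enter only through the end windows.

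The other choices are related by two kinds of moves: changing the perturbation or the slow parametrization of a step, and inserting a subdivision point. For a homotopy $\A_{\lambda,\mu}$ and $\mu$ close to $\mu_0$ we add a third move, which exchanges a step in $\lambda$ with the short step from $\mu_0$ to $\mu$. In each case the two versions are joined by a family of paths, with arbitrarily long pauses where two steps are glued. All these paths satisfy the hypotheses of Lemmas \ref{lem:energy} and \ref{lem:adiabatic}, for the barriers belonging to $\mu_0$. Counting flow lines in the family gives the usual chain homotopy. It respects the windows up to the error in Lemma \ref{lem:adiabatic}.

For given subdivisions, the number of steps involved does not depend on $\eps$. So for small $\eps$ the accumulated error is less than the gaps $a(1)-\widetilde a(1)$ and $b(1)-\widetilde b(1)$. Hence $\Psi\xi$ is well defined and locally constant in $\mu$. This proves (1). Properties (2) and (3) hold by construction.
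\end{proof}

\section{Rabinowitz Floer homology}\label{sec:RFH}

\subsection{RFH of a compact set}\label{sec:compact}
Fix $\om$ and a compact set $K\subset V$. Consider the Hamiltonians $G$ which are negative on $K$ and constant outside a compact set, ordered pointwise. Put
\[
\RFH^{(a,b)}(K,\om)=\varinjlim_G\FH^{(a,b)}(G),\qquad
\RFH(K,\om)=\varinjlim_{b\to\infty}\ \varprojlim_{a\to-\infty}\RFH^{(a,b)}(K,\om).
\]
This is symplectic homology with support in $K$, in the tradition of \cite{FH94,CFO10,Var21,Gro23}. The \emph{spectral number} $\rho(\xi)$ of a class $\xi$ is the infimum of all $b$ such that $\xi$ comes from $\varprojlim_a\RFH^{(a,b)}$.

\begin{Rmk}\label{rmk:cofinal}
Let $G_T\geq0$ be a nondecreasing family of Hamiltonians, constant outside a fixed compact set. Suppose that $G_T$ vanishes on $K$ and tends to infinity at all other points. By Dini's theorem the functions $G_T-\eps$, $\eps>0$, are cofinal. Since $\FH^{(a,b)}(G_T-\eps)=\FH^{(a-\eps,b-\eps)}(G_T)$, we get
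\[
\RFH^{(a,b)}(K,\om)=\varinjlim_T\FH^{(a,b)}(G_T).
\]
\end{Rmk}

\subsection{Comparison with the Rabinowitz action functional}\label{sec:compare}
Let $\Sigma=H^{-1}(0)$ be a regular level set, where $|H|$ is a positive constant outside a compact set. Take $J$ compatible with $\om$. The Floer homology of the Rabinowitz action functional
\[
\A^0(v,\eta)=\Om(v)-\eta\int_0^1H(v)\,dt
\]
is constructed by means of the following estimate, for some $\eps_*,C_*>0$:
\begin{equation}\label{eq:FL}
\|\nabla\A^0(v,\eta)\|\le\eps_*\quad\Longrightarrow\quad|\eta|\le C_*\big(|\A^0(v,\eta)|+1\big).
\end{equation}
It holds for hypersurfaces of restricted contact type \cite{CF09}, and for the levels of Theorem \ref{thm:BF} by \cite[Proposition 4.1]{BF11}.

\begin{Prop}\label{prop:compare}
If \eqref{eq:FL} holds, then the Floer homology of $\A^0$, with its action filtration, is isomorphic to $\RFH(\Sigma,\om)$.
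\end{Prop}

\begin{proof}
Put $\A^\eps=\A^0+\eps\eta^2/2$. It suffices to treat windows $(a,b)$ whose ends are regular for $\A^0$ and for all $\A^\eps$ with $\eps=2^{-j}$. Almost every window is of this kind. The maps below commute with changes of the window.

\smallskip\noindent{\bf Step 1.} \emph{We have $\RFH^{(a,b)}(\Sigma,\om)\cong\varinjlim_{\eps\to0}\FH^{(a,b)}(\A^\eps)$.}

For $\mu\in[0,1]$ consider
\[
G_{\mu,\eps}=\frac{H^2}{2\eps}-\frac\eps2\Big(\eta-\frac{\mu H}{\eps}\Big)^2 .
\]
For $\mu=1$ this gives $\A^\eps$. For $\mu=0$ it gives the Floer theory of the Hamiltonian $H^2/2\eps$. At a critical point $H(v)$ is constant and $\eta=\mu H(v)/\eps$. There we have $\p_\mu\A=0$ and $\p_\eps\A\ge0$. So constants are barriers for every path in $(\mu,\eps)$ along which $\eps$ does not increase. By Proposition \ref{prop:cont}, moving $\mu$ from $0$ to $1$ gives isomorphisms which commute with decreasing $\eps$. Now apply Remark \ref{rmk:cofinal}.

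\smallskip\noindent{\bf Step 2.} \emph{For small $\eps$ the complex of $\A^\eps$ in the window splits into two summands.}

Put $M=\max\{|a|,|b|\}+1$ and $c_*=\min\{\eps_*/2,1/C_*\}$. Let $0\le\eps'\le\eps$. Suppose that $|\A^{\eps'}|\le M$, $\|\nabla\A^{\eps'}\|\le\eps_*/2$ and $\eps|\eta|\le c_*$. Then $\|\nabla\A^0\|\le\eps_*$, and \eqref{eq:FL} gives
\[
|\eta|\le C_*(M+\eps\eta^2/2+1)\le C_*(M+1)+|\eta|/2 .
\]
Hence $|\eta|\le R_0:=2C_*(M+1)$. In the window, the gradient therefore has norm greater than $\eps_*/2$ throughout the zone $R_0<|\eta|\le c_*/\eps$.

Let $w$ be a flow line of $\A^{\eps(s)}$ with both ends in the window, where $\eps(s)\le\eps$ is nonincreasing. Its action is nonincreasing, and
\begin{equation}\label{eq:drop}
E(w)+\frac12\int|\dot\eps(s)|\,\eta^2\,ds\le b-a .
\end{equation}
Since $|\p_s\eta|\le\|\p_sw\|$, the total variation of $\eta$ inside the zone is at most $l=2(b-a)/\eps_*$. If $w$ starts at an \emph{inner} critical point, with $|\eta|\le R_0$, then $|\eta|\le R_0+l$ throughout. If it starts at an \emph{outer} one, with $|\eta|>c_*/\eps$, then $|\eta|\ge c_*/\eps-l$ throughout. For small $\eps$ the inner and outer generators thus span complementary subcomplexes.

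\smallskip\noindent{\bf Step 3.} \emph{Passage to the limit.}

Let $\eps(s)$ decrease from $\eps$ to $\eps/2$. For a flow line starting at an outer generator, the integral term in \eqref{eq:drop} is at least $\frac\eps4(c_*/\eps-l)^2$. This exceeds $b-a$ for small $\eps$. So the monotone map annihilates the outer summand, and it sends inner generators to inner ones.

Now cut off the term $\eps\eta^2/2$ outside $|\eta|\le R_0+l+1$. The result is a $C^\infty$-small perturbation of $\A^0$. The estimates of Step 2 apply to it, so its flow lines in the window are exactly the inner ones. Hence the inner summands compute the Floer homology of $\A^0$ in the window, and the maps between them are the canonical isomorphisms. Together with Step 1 this proves the proposition.
\end{proof}

\section{Continuation maps in RFH}

\subsection{General deformations}
Let $(\om_r,H_r)$ be a deformation. Fix an odd smooth function $h$ with $0\le h'\le1$, equal to $x$ for $|x|\le\delta/2$ and constant for $x\ge\delta$. Let $\gamma_T\ge0$, $T\ge0$, be a smooth family of even functions, nondecreasing in $T$. We require that $\gamma_T(0)=0$ and that $\gamma_T\to\infty$ at all other points. Put $g_T=\gamma_T\circ h$, and let $\A_{r,T}$ be the functional of $\om_r$ and the Hamiltonian $g_T\circ H_r$. By Remark \ref{rmk:cofinal}, these functionals compute $\RFH(K_r,\om_r)$ as $T\to\infty$.

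For large $T$, every critical point with value in a given bounded interval is a closed orbit $(v,\tau)$. With $x=H_r(v)$ it satisfies
\begin{equation}\label{eq:crit}
\tau=g_T'(x),\qquad\A=\Om_r(v)-g_T(x),\qquad\p_r\A=\sfr,\qquad\p_T\A=-\p_Tg_T(x).
\end{equation}
The idea is to let $T$ grow during the deformation, so that the last term compensates for fast orbits.

Let $u^\pm:[0,1]\times\R\to[0,\infty)$ be continuous and locally Lipschitz in the second variable, uniformly in the first. Assume that all solutions of $\dot a=u^+(r,a)$ and of $\dot a=-u^-(r,a)$ exist on $[0,1]$. Define $\phi^+(a(0))=a(1)$ by the first equation and $\phi^-(a(1))=a(0)$ by the second. These are increasing homeomorphisms of $\R$.

\begin{Prop}\label{prop:interleave}
Suppose that for every compact interval $I$ there are $B>0$ and $T_0$ such that, for $T\ge T_0$, all critical points of $\A_{r,T}$ with value in $I$ satisfy
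\begin{equation}\label{eq:star}
\pm\sfr\le u^\pm(r,\A)+B\,\p_Tg_T(x).
\end{equation}
Then there is an isomorphism $\Psi:\RFH(K_0,\om_0)\to\RFH(K_1,\om_1)$ with
\[
\rho(\Psi\xi)\le\phi^+(\rho(\xi)),\qquad\rho(\xi)\le\phi^-(\rho(\Psi\xi)).
\]
\end{Prop}

\begin{proof}
{\bf Step 1.} \emph{The maps in a window.}

Given $a<b$, choose $I$ with $a$, $\phi^-\phi^+b$ and $\phi^+\phi^-b$ in its interior. Let $T_1$ be large, and consider the path $(r,T)=(\lambda,T_1+B\lambda)$. By \eqref{eq:crit} and \eqref{eq:star}, its critical points with value in $I$ satisfy $\p_\lambda\A\le u^+(\lambda,\A)$. Since $u^+$ is Lipschitz on $I$, the solutions of $\dot a=u^+$ starting at $a$ and at $b$ are barriers. Proposition \ref{prop:cont} gives a map
\[
\FH^{(a,b)}(\A_{0,T_1})\to\FH^{(\phi^+a,\phi^+b)}(\A_{1,T_1+B}).
\]

Increasing $a$, $b$, $T_1$ or $B$ gives a second path with barriers. For $\mu\in[0,1]$, follow the first path up to $r=\mu$, increase $T$ and the window until the second path is reached, and then follow the second path. This is a homotopy through paths with barriers. So our maps commute with the monotone ones, and they induce
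\[
\Psi^+:\RFH^{(a,b)}(K_0,\om_0)\to\RFH^{(\phi^+a,\phi^+b)}(K_1,\om_1),
\]
naturally in $(a,b)$. The paths $(1-\lambda,T_1+B\lambda)$ give maps $\Psi^-$ in the other direction, with $\phi^-$ in place of $\phi^+$.

\smallskip\noindent{\bf Step 2.} \emph{The compositions $\Psi^-\Psi^+$ and $\Psi^+\Psi^-$ are the natural maps between windows.}

For $\mu\in[0,1]$, go forward from $(0,T_1)$ to $(\mu,T_1+B\mu)$, go back to $(0,T_1+2B\mu)$, and then increase $T$ to $T_1+2B$. On the first two pieces the solutions of the two differential equations are barriers. Because $u^\pm\geq0$, they end at or below $\phi^-\phi^+a$ and $\phi^-\phi^+b$. On the third piece we raise them to these values. For $\mu=1$ the path gives $\Psi^-\Psi^+$, and for $\mu=0$ it gives the monotone map. Proposition \ref{prop:cont} shows that the two agree. The other composition is treated in the same way.

\smallskip\noindent{\bf Step 3.} \emph{Conclusion.}

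Take the inverse limit in $a$ and then the direct limit in $b$. By Step 2, the maps $\Psi^\pm$ become inverse isomorphisms. The inequalities follow from the definition of $\rho$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:osgood}}]
Part (2) is Example \ref{ex:torus}. For part (1), choose a smooth function $Y$ on $[0,\infty)$, positive except for $Y(0)=0$, with
\[
f(2y)\le Y(y)\le f(2y+2)\qquad\text{for }y\ge1 .
\]
Put $u^\pm(r,a)=\int_{2|a|+2}^{2|a|+3}f$. Since $\int_1^\infty da/f(a)=\infty$, the vector fields $Y$ and $u^\pm$ are complete. Let $\gamma_T(x)$ be the image of $x^2$ under the time-$T$ flow of $Y$.

At a critical point put $y=g_T(x)$. Then $\p_Tg_T(x)=Y(y)$ and $|\sfr|\le f(|\A|+y)$. If $y\le\max\{1,|\A|\}$, then $|\sfr|\le f(2|\A|+2)\le u^\pm(r,\A)$. Otherwise $|\sfr|\le f(2y)\le Y(y)$. So \eqref{eq:star} holds with $B=1$, and Proposition \ref{prop:interleave} applies.
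\end{proof}

\begin{Rmk}
Let $\nu=0$ and $\widetilde\om_r=d\alpha_r$, with $\alpha_r$ smooth in $r$. Suppose that over $\{|H_r|\le\delta\}$ the forms $\alpha_r$ and $\dot\alpha_r$ are uniformly bounded and $\alpha_r(X_{H_r})\ge c_0>0$. Then closed orbits satisfy $|\Om_r(v)|\ge c_0|\tau|$ and $|\sfr|\le C|\tau|$, so a linear $f$ suffices. Thus $\RFH^0$ is invariant under all such deformations of virtual restricted contact type, however fast the primitives grow elsewhere.
\end{Rmk}

\subsection{Twisted cotangent bundles}
Here $\Om(q,p)=\int p\,dq+\Phi(q)$, and loops in $N$ are taken to be Lipschitz. We write $\ell(q)$ for the length. For $H=H_U$ we also use the Jacobi length $\ell_k(q)=\int\sqrt{2(k-U)}\,|\dot q|\,dt$.

\begin{Lemma}\label{lem:flux}
Let $k>c$. Then $\sigma$ is admissible and $k$ is coercive, in every class $\nu$. If $H=H_U$, then $\kappa<1$, and the flux can be normalized so that $|\Phi|\le\kappa\,\ell_k$.
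\end{Lemma}

\begin{proof}
Let $\theta$ be a bounded primitive of $\widetilde\sigma$. Lift a cylinder from $q_0$ to $q_1$ to a strip $\R\times[0,1]\to\widetilde N$, and apply Stokes' theorem to $[0,m]\times[0,1]$. The two short sides have length independent of $m$. So the flux through the cylinder equals
\begin{equation}\label{eq:mean}
\lim_{m\to\infty}\frac1m\Big(\int_{\widetilde q_1|_{[0,m]}}\theta-\int_{\widetilde q_0|_{[0,m]}}\theta\Big).
\end{equation}
For a cylinder running $j$ times around a torus, this is bounded independently of $j$. Hence $\sigma$ is admissible; this fact is due to Merry \cite{Mer11}.

Choose $\theta$ with $\widetilde H(q,-\theta_q)\le k-\eps$ for some $\eps>0$. It is bounded, and Fenchel's inequality gives $\widetilde L+\theta+k\ge\eps$. Apply \eqref{eq:mean} with $q_0$ the reference loop. We obtain
\[
\sign(\tau)\,\Sb(q,\tau)\ge\eps|\tau|-|\Phi(q_0)|-\|\theta\|_\infty\ell(q_0),
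\]
so $k$ is coercive.

For $H=H_U$ the same $\theta$ satisfies $|\theta|^2\le2(k-U)-2\eps$, whence $\kappa<1$. Taking the infimum over $\theta$ in \eqref{eq:mean} gives
\begin{equation}\label{eq:two}
|\Phi(q_1)-\Phi(q_0)|\le\kappa\big(\ell_k(q_0)+\ell_k(q_1)\big).
\end{equation}
Thus $\sup(\Phi-\kappa\ell_k)\le\inf(\Phi+\kappa\ell_k)$. Subtract from $\Phi$ a constant between these two numbers. For $\nu=0$, constant loops show that this constant is zero.
\end{proof}

Now let $(H_0,\sigma_0)$ and $(H_1,\sigma_1)$ be two Tonelli systems with admissible forms, and suppose that the level $0$ is coercive for both. Interpolate the Lagrangians, the forms and the fluxes linearly. Let $H_r$ be the Hamiltonian of $L_r=(1-r)L_0+rL_1$. With $\om_r=\om_{\sigma_r}$ and $\delta=1$ this is a deformation, and the functions $\Sb$ at level $0$ satisfy $\Sb_r=(1-r)\Sb_0+r\Sb_1$.

Let $C_0$ bound $|\p_pH_r|$ on $\{|H_r|\le1\}$ for all $r$, and put
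\[
\mathcal P=\{(q,\tau):|\dot q|\le C_0|\tau|\}.
\]
For $\tau=0$ the loop is constant, and we set $\Sb_r=0$. Every closed orbit projects into $\mathcal P$. On closed orbits the Legendre transform, together with $\p_rH_r=-\p_rL_r$, gives
\begin{equation}\label{eq:legendre}
\Om_r(v)-\tau H_r(v)=\Sb_r(q,\tau),\qquad\sfr=\Sb_1(q,\tau)-\Sb_0(q,\tau).
\end{equation}

We also have
\begin{equation}\label{eq:linear}
|\Sb_i|\le C(1+|\tau|)\quad\text{on }\mathcal P,\qquad i=0,1 .
\end{equation}
Indeed, choose $\tau_0>0$ with $\sign(\tau)\,\Sb_i\ge0$ for $|\tau|\ge\tau_0$. Apply this to the constant speed parametrization of $q$, with $\tau=\pm(\tau_0+\ell(q))$. It follows that $|\Phi_i(q)|\le C(1+\ell(q))$, and this implies \eqref{eq:linear}.

\begin{Prop}\label{prop:tonelli}
Let $\phi^\pm\ge\id$ be increasing, locally bi-Lipschitz homeomorphisms of $\R$ such that
\[
\Sb_1\le\phi^+(\Sb_0),\qquad\Sb_0\le\phi^-(\Sb_1)\qquad\text{on }\mathcal P .
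\]
Then the conclusion of Proposition \ref{prop:interleave} holds with these $\phi^\pm$.
\end{Prop}

\begin{proof}
{\bf Step 1.} \emph{Choice of $u^\pm$.}

Put $m_r=(1-r)\id+r\phi^+$, and define $u^+$ by $u^+(r,m_r(a))=\phi^+(a)-a$. The solutions of $\dot a=u^+$ are the curves $r\mapsto m_r(a)$, so the time-one map is $\phi^+$. At a point of $\mathcal P$ write $\Sb_r=m_r(a)$. Since $\Sb_r\le m_r(\Sb_0)$, we have $a\le\Sb_0$. Therefore
\[
r(\Sb_1-\Sb_0)=\Sb_r-\Sb_0\le m_r(a)-a=r\,u^+(r,\Sb_r).
\]
Thus $\Sb_1-\Sb_0\le u^+(r,\Sb_r)$ for $r>0$, and for $r=0$ this is the hypothesis. Exchanging the two systems defines $u^-$. By \eqref{eq:legendre}, all closed orbits satisfy $\pm\sfr\le u^\pm(r,\Sb_r)$.

\smallskip\noindent{\bf Step 2.} \emph{Verification of \eqref{eq:star}.}

Take $\gamma_T(y)=\sqrt{1+e^{2T}y^2}-1$. At a critical point write $g=g_T(x)$ and $P=\p_Tg_T(x)$. Then $P=g+g/(1+g)$, so
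\[
0\le P-g\le\min\{1,P\}.
\]
If $|x|\le\delta/2$, then $\tau x=P$. By \eqref{eq:crit} and \eqref{eq:legendre} we get $\A-\Sb_r=P-g$. Step 1 now gives \eqref{eq:star}, with $B$ a Lipschitz constant of $u^\pm$ on the $1$-neighbourhood of $I$.

If $|x|\ge\delta/2$, then $P\ge e^T\delta/2-1$. Moreover $|\tau|\le e^T$, so $|\sfr|\le2C(1+e^T)$ by \eqref{eq:linear}. Hence $|\sfr|\le BP$ for suitable $B$ and all large $T$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:coercive}}]
Take $H_0=\frac12(|p|^2-1)$ and $\sigma_0=0$, with zero flux. Then $\sign(\tau)\,\Sb_0\ge|\tau|/2$, so the level $0$ is coercive. Take $H_1=H-k$ and $\sigma_1=\sigma$.

On $\mathcal P$, both $\Sb_0$ and $\Sb_1$ are bounded when $\tau$ is bounded, by \eqref{eq:linear}. Both tend uniformly to $\pm\infty$ as $\tau\to\pm\infty$. So the nondecreasing function $a\mapsto\sup\{\Sb_1:\Sb_0\le a\}$ is finite and tends to $-\infty$ as $a\to-\infty$. It is therefore dominated by an increasing diffeomorphism $\phi^+\ge\id$ of $\R$. We obtain $\phi^-$ by symmetry, and Proposition \ref{prop:tonelli} gives the isomorphism.

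Case (1) is Lemma \ref{lem:flux}. In case (2) the form $\widetilde\sigma$ is exact, so $\sigma$ is admissible for $\nu=0$. Any contractible loop can be made to pass through the fixed point by attaching a shortest geodesic, traversed once in each direction in unit time. This adds $2$ to $\tau$ and changes $\Sb$ by a bounded amount. So $\Sb\to\infty$ uniformly as $\tau\to+\infty$. Reversing loops handles $\tau\to-\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:spectral}}]
Take $H_0=H_1=H_U-k$, $\sigma_0=0$ with zero flux, and $\sigma_1=\sigma$. Both systems are coercive, since $k>c\geq\max U$. The inequality of arithmetic and geometric means gives $|\Sb_0|\ge\ell_k$. So Lemma \ref{lem:flux} yields
\[
|\Sb_1-\Sb_0|=|\Phi|\le\kappa|\Sb_0| .
\]
Apply Proposition \ref{prop:tonelli} with $\phi^+(a)=a+\kappa|a|$ and with $\phi^-$ the inverse of $a\mapsto a-\kappa|a|$. This proves the estimate. Its sharpness is Example \ref{ex:sharp}.
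\end{proof}

\appendix
\section{Examples}

\begin{Ex}[Osgood's condition is optimal]\label{ex:torus}
Let $f$ be as in Theorem \ref{thm:osgood}(2). On the cotangent bundle of the flat two-torus take $\nu=0$, $H=\frac12(|p|^2-1)$, $\delta=\frac14$ and
\[
\om_r=\can+\beta(r)\,dq_1\wedge dq_2,\qquad\beta(0)=0,\qquad0<\beta(r)\le1\ \text{ for }r>0 .
\]
For $r=0$ all contractible closed orbits are constant. For $r>0$ they project to circles of radius $|p|/\beta$, traversed $m\in\Z$ times. Their action and speed are
\[
\Om_r=\pi m|p|^2/\beta,\qquad\sfr=-(\dot\beta/\beta)\,\Om_r .
\]
If $m\neq0$, then $|\Om_r|\ge1/\beta$. Write $\beta=e^{-x}$ and $W(x)=e^{-x}f(e^x)$. Since $W$ is nondecreasing, the bound $|\sfr|\le f(|\Om_r|)$ holds as soon as $|\dot x|\le W(x)$.

We have $\int_0^\infty dx/W=\int_1^\infty da/f<\infty$. So the numbers $l_j=2/W(j)+1/j^2$ are summable. Put $r_j=\sum_{i\ge j}l_i$, and choose $j_0$ with $r_{j_0}<1$. Let $x=j_0$ on $[r_{j_0},1]$. For $j\ge j_0$, let $x$ decrease from $j+1$ to $j$ on $[r_{j+1},r_j]$, following a rescaled copy of a fixed cut-off function of slope at most $2$. Then $|\dot x|\le W(x)$. On this interval the $n$-th derivative of $\beta$ is $O(j^{2n}e^{-j})$, so $\beta$ is smooth at $0$.

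At $r=0$ the group $\RFH^0$ is nonzero, by Theorem \ref{thm:untwisted} and Proposition \ref{prop:compare}. At $r=1$ it vanishes by the usual displacement argument, which we recall. The flow of $p_1$ translates $p_2$. Hence some compactly supported Hamiltonian $F$, vanishing for $t$ near $0$, displaces $\{|H|\le\delta\}$. Let $G_T=g_T\circ H$, and let $G_T\#F$ generate the composition of the two flows. Its time-one map has the same fixed points as that of $F$, and their actions are lowered by $g_T(\delta)$. So for large $T$ it has no critical value in a given window. Since $|G_T\#F-G_T|\le\|F\|_\infty$, the map
\[
\FH^{(a,b)}(G_T)\to\FH^{(a+2\|F\|_\infty,\,b+2\|F\|_\infty)}(G_T)
\]
factors through zero. Thus $\RFH^0=0$.
\end{Ex}

\begin{Ex}[The constants $1\pm\kappa$ are attained]\label{ex:sharp}
Fix $\kappa\in(0,1)$ and $0<\eps<1-\kappa$. On the flat torus $N=\R/\Z\times\R/(2\pi/\eps)\Z$ take
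\[
\theta=\kappa\cos(\eps y)\,dx,\qquad\sigma=d\theta,\qquad U=0,\qquad k=\tfrac12 .
\]
Let $\nu$ be the class of the $x$-circle. The circles $y=0$ and $y=\pi/\eps$ have length $1$, and their fluxes differ by $2\kappa$. By \eqref{eq:two}, the constant of Theorem \ref{thm:spectral} is $\kappa$, and the normalized flux is $\int\theta$.

The orbits on $\Sigma_k$ have unit speed and solve
\[
\ddot x=\kappa\eps\sin(\eps y)\,\dot y,\qquad\ddot y=-\kappa\eps\sin(\eps y)\,\dot x .
\]
Hence $|y^{(3)}|\le2\eps^2|\dot y|$. A closed orbit of class $\nu$ with action in $(0,3)$ has length $\ell\le3/(1-\kappa)$. By Wirtinger's inequality,
\[
\int\ddot y^2\le2\eps^2\int\dot y^2\le2\eps^2(\ell/2\pi)^2\int\ddot y^2 ,
\]
and the last coefficient is less than $1$. So $y$ is constant, and the orbit is one of the two circles above. Their actions are $1\pm\kappa$. They are nondegenerate, because $\ddot y=\mp\kappa\eps^2y$ has no nonzero $1$-periodic solution.

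The untwisted functional has two critical tori in the class $\nu$, with actions $\pm1$. By Theorem \ref{thm:untwisted} the homology has dimension $8$, so each of these two spectral numbers has multiplicity $4$. By the estimate of Theorem \ref{thm:spectral}, the twisted homology has spectral numbers of total multiplicity $4$ in $[1-\kappa,1+\kappa]$, and they belong to the classes $\Psi\xi$ with $\rho(\xi)=1$. A nondegenerate circle contributes at most $2$. So both $1-\kappa$ and $1+\kappa$ occur.
\end{Ex}

\begin{Ex}[A coercive critical level]\label{ex:nil}
Let $N$ be the quotient of $\R^3$ by the maps
\[
(x,y,z)\mapsto(x+i,\,y+j,\,z+l+iy),\qquad i,j,l\in\Z .
\]
The form $\alpha=dz-x\,dy$ is invariant. Take the metric $dx^2+dy^2+\alpha^2$, the form $\sigma=d\alpha$, and $H=H_U$ with
\[
U=-\tfrac12W^2,\qquad W=\sqrt{\sin^2\pi x+\sin^2\pi y}.
\]

We first show that $c=\frac12$. The primitive $\alpha$ gives $c\le\frac12$. Lift the boundary of the square $[0,m]^2$ to a path tangent to $\ker\alpha$, from the origin to $(0,0,m^2)$. Traverse it at unit speed, and return along the $z$-axis with speed $\sqrt{2k}$. For $0<k<\frac12$ this loop has $\Sb=(\sqrt{2k}-1)m^2+O(m)$, which tends to $-\infty$. So $k$ is not coercive, and $k\le c$ by Lemma \ref{lem:flux}.

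Now let $k=\frac12$. Lift a contractible loop to a closed curve in $\R^3$, parametrized on $[0,\tau]$. Then
\[
\Sb=\frac12\int_0^\tau\Big(\big(1+\alpha(\dot q)\big)^2+\dot x^2+\dot y^2+W^2\Big)dt\ \ge\ \int_0^\tau W\sqrt{\dot x^2+\dot y^2}\,dt .
\]
Suppose that $\Sb\le b$. Then $\int|\sin\pi x|\,|\dot x|\,dt\le b$, so after a deck transformation we have $|x|\le C(b)$. Modulo exact forms, $-\alpha$ equals
\[
x(1-\cos2\pi y)\,dy-\frac{\sin2\pi y}{2\pi}\,dx,
\]
whose norm is at most $(2|x|+1)W$. Hence $|\Phi|\le(2C(b)+1)b$. Finally $\tau/2\le\Sb-\Phi$, so $\tau$ is bounded in terms of $b$.

Thus the Peierls barrier is infinite, and Theorem \ref{thm:coercive} applies to the regular level $\Sigma_c$ with $\nu=0$. This level is not virtually contact, by \cite[Theorem A]{PS14}.
\end{Ex}

\begin{Ex}[A critical level where the isomorphism fails]\label{ex:horo}
Let $N$ be a closed oriented hyperbolic surface, $\sigma$ its area form and $U=0$. Then $c=\frac12$; see \cite{CFP10}. Let $\nu$ be the class of a closed geodesic of length $\ell$.

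For $x\le0$ the level $\frac12+x$ has no closed orbit of class $\nu$. For $x>0$ it has exactly one with positive period. This orbit is hyperbolic and runs at distance $d$ from the geodesic, where $\tanh d=(1+2x)^{-1/2}$. Its period is $\ell/\sqrt{2x}$, and its action is $\ell\sqrt{2x}$ up to a constant.

We compute $\RFH^\nu(\Sigma_c,\om_\sigma)$ with $g_T=e^Th^2$. Since $g_T'\ge0$ for $x>0$, only positive periods occur. For $0<x\le\delta/2$ and large $T$, the equation $2e^Tx=\ell/\sqrt{2x}$ has exactly one solution. It is transverse, so it gives one nondegenerate circle of critical points. All other critical values are at most $C-e^T\delta^2/4$. In every window the Floer homology therefore has dimension at most $2$ for large $T$. Consequently
\[
\dim\RFH^\nu(\Sigma_c,\om_\sigma)\le2 .
\]
Since $\LL^\nu_N\simeq S^1$, the untwisted group has dimension $4$ by Theorem \ref{thm:untwisted}.
\end{Ex}

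\end{document}
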